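\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Thom}{Th}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[On the growth of periodic flat translated chains]{On the growth of periodic flat translated chains\\ of contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzucchelli and Sandon proved that a non-trivial finite sequence of compactly supported contactomorphisms of $\R^{2n+1}$ or $\R^{2n}\times S^1$, contact isotopic to the identity, has infinitely many periodic flat translated chains, with an upper growth rate that is at least linear if the sequence is non-negative. We show that this rate is at least quadratic for every non-trivial sequence, and faster than quadratic for non-negative ones. If the chains of period $m\geq2$ of a sequence of length $k$ are non-degenerate, we obtain the sharp lower bound $2^{km}$ on their number. In $\R^{2n+1}$ there are always infinitely many chains of period two.
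\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$, and equip $\R^{2n+1}$ and $\R^{2n}\times S^1$, where $S^1=\R/\Z$, with the contact form $\alpha_0=d\theta+\frac12\sum_j(x_jdy_j-y_jdx_j)$. The Reeb orbits are the fibres of the projection $\pr(z,\theta)=z$ to $\R^{2n}$. Throughout the article, a \emph{sequence} of length $k$ is a tuple $\bm\phi=(\phi_0,\dots,\phi_{k-1})$ of time-$1$ maps of compactly supported contact isotopies. We extend its indices $k$-periodically and write $\phi_j^*\alpha_0=e^{g_j}\alpha_0$. The sequence is \emph{non-trivial} if some $\phi_j$ differs from the identity, \emph{strict} if all the $g_j$ vanish, and \emph{non-negative} if every $\phi_j$ is generated by a non-negative compactly supported Hamiltonian.

A \emph{periodic flat translated chain} of period $m$, or just a \emph{chain}, is a tuple $\bm p=(p_j)_{j\in\Z_{km}}$ of points, its \emph{nodes}, such that
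\begin{equation}\label{eq:chain}
g_j(p_j)=0\quad\text{and}\quad\pr\phi_j(p_j)-\pr p_{j+1}=0\qquad\text{for all }j\in\Z_{km}.
\end{equation}
We call a point \emph{exterior} for $\phi_j$ if it is not in the interior of the support of $\phi_j$. A chain is \emph{exterior} if every $p_j$ is exterior for $\phi_j$, and \emph{interior} otherwise. Chains are geometrically distinct if they are not related by iterations and by cyclic shifts through multiples of $k$. Let $N(\bm\phi,m)$ be the number, possibly infinite, of geometrically distinct interior chains of period at most $m$.

These objects were introduced by Mazzucchelli and Sandon \cite{MS}, after the translated points of \cite{San} and the translated chains of \cite{FSZ}. Their aim was the following contact version of Viterbo's theorem \cite{Vit} on periodic points of compactly supported Hamiltonian diffeomorphisms of $\R^{2n}$.

\begin{thm}[{\cite[Theorem 1.3]{MS}}]\label{thm:MS}
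A non-trivial sequence $\bm\phi$ on $\R^{2n+1}$ or $\R^{2n}\times S^1$ has infinitely many geometrically distinct interior chains. If it is also non-negative, then $\limsup_{m\to\infty}N(\bm\phi,m)/m>0$.
\end{thm}

In \cite{MS} the chains of period $m$ are detected by a function quadratic at infinity over the product of $S^{2n}$ with a torus, and two cohomology classes of this base are used. The dimension of the torus grows with $m$, a feature that has no counterpart for Hamiltonian diffeomorphisms. Our main result exploits it.

\begin{thm}[Growth of periodic flat translated chains]\label{thm:main}
Let $\bm\phi$ be a non-trivial sequence of length $k$ on $\R^{2n+1}$ or $\R^{2n}\times S^1$.
\begin{enumerate}
\item We have
\[
\limsup_{m\to\infty}\frac{N(\bm\phi,m)}{m^2}\geq\frac{3k}{\pi^2}
\qquad\text{and}\qquad
\liminf_{m\to\infty}\frac{N(\bm\phi,m)}{m^2/\log m}\geq\frac k2 .
\]
\item If $\bm\phi$ is non-negative, then
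\[
\limsup_{m\to\infty}\frac{N(\bm\phi,m)}{m^2\log m}>0
\qquad\text{and}\qquad
\liminf_{m\to\infty}\frac{N(\bm\phi,m)}{m^2}>0 .
\]
\item In the case of $\R^{2n+1}$, we have $N(\bm\phi,2)=\infty$.
\end{enumerate}
\end{thm}

No non-degeneracy is assumed in Theorem \ref{thm:main}. To state what happens under such an assumption, call a chain \emph{non-degenerate} if the linearization of \eqref{eq:chain} at it is invertible. At an exterior point, $\phi_j$ agrees with the identity to infinite order. A chain with an exterior node is therefore degenerate, the Reeb direction at that node being in the kernel. Let $\tau_j(p)\in\R$ be the displacement of the coordinate $\theta$ under $\phi_j$; on $\R^{2n}\times S^1$ it is computed with the lift to $\R^{2n+1}$ that is the identity for large $|z|$. The \emph{action} of a chain is $\mathcal A(\bm p)=\sum_j\tau_j(p_j)$.

\begin{thm}[Non-degenerate chains]\label{thm:exp}
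Let $\bm\phi$ be a non-trivial sequence of length $k$ on $\R^{2n}\times S^1$.
\begin{enumerate}
\item Let $m\geq2$, and assume that every chain of period $m$ that is interior or has non-zero action is non-degenerate. Then there are at least $2^{km}$ interior chains of period $m$, so that $N(\bm\phi,m)\geq2^{km}/m$. The bound $2^{km}$ is attained for all $n$, $k$ and $m$.
\item If $\bm\phi$ is not strict, there is $\delta>0$ with the following property. Arbitrarily $C^\infty$-close to $\bm\phi$ there are sequences that have, for every $m\geq1$, at least $2^{km-1}$ non-degenerate chains of period $m$ with $|\mathcal A|>\delta$.
\end{enumerate}
\end{thm}

The closest earlier result to Theorem \ref{thm:exp} is due to Gironella and Zhang \cite[Theorems C and D]{GZ}. Using quilted Floer homology, they obtain lower bounds exponential in the length for non-degenerate flat translated chains on certain closed regular contact manifolds. In our setting the degenerate exterior chains could a priori carry the homology, and the point is to show that they do not. Exponential Morse bounds for functions on high powers of a manifold also appear in the work of Bertelson and Gromov \cite{BG}.

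Theorem \ref{thm:main} rests on two estimates on the action spectrum. On $\R^{2n}\times S^1$ the action of an exterior chain is an integer, which need not be zero. We therefore count non-integer actions, and denote by $\nu(m)$ the number of those attained by chains of period $m$.

\begin{prop}\label{prop:actions}
Let $\bm\phi$ be a non-trivial sequence of length $k$ on $\R^{2n}\times S^1$ such that $N(\bm\phi,m)$ is finite for all $m$.
\begin{enumerate}
\item There is $m_0$ such that $\nu(m)\geq k(m-m_0)$ for all $m$.
\item If $\bm\phi$ is non-negative, there are $\epsilon>0$ and $q_0$ such that
\[
\nu(lq)+q\,\nu(l)\geq\epsilon\,lq\log q
\]
for all primes $q\geq q_0$ and all integers $l\geq2$.
\end{enumerate}
\end{prop}

The main lines of the proof are as follows. For (i) we apply Lusternik--Schnirelmann theory to the degree one classes of the torus $\T^{km}$. A point where a conformal factor does not vanish forces a gap between certain spectral selectors, and this keeps enough of them away from the level zero. For (ii) we use the $\Z_q$-symmetry in period $lq$, as in \cite{FSZ}, to define selectors modelled on the Ekeland--Hofer capacities \cite{EH}. They fall into about $\log q$ disjoint action windows. Only the products of the degree one classes along whole $\Z_q$-orbits are equivariant. However, these products come from an aspherical space, so by the principle of category weight \cite{FH,Rud} each of them still accounts for about $q$ critical values. The windows are bounded above by a boundary depth estimate in the sense of Usher \cite{Ush}. Combining such an estimate with cyclic symmetry is an idea of Shelukhin \cite{She}.

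\begin{rmk}
Theorem \ref{thm:exp} suggests that $N(\bm\phi,m)$ might grow exponentially for every non-trivial sequence. We neither prove nor disprove this, and we do not claim that the rates in Theorem \ref{thm:main} are optimal. What is missing is a bound on the local homology of a degenerate isolated chain.
\end{rmk}

Section \ref{sec:gf} collects what we need on generating functions, and Section \ref{sec:W} studies the functions that detect chains. The two parts of Proposition \ref{prop:actions} are proved in Sections \ref{sec:sel} and \ref{sec:eq}. The theorems are deduced in Section \ref{sec:proof}.

\section{Generating functions quadratic at infinity}\label{sec:gf}

Let $E\to B$ be a vector bundle over a closed connected manifold. We say that a smooth function $W:E\to\R$ is \emph{quadratic at infinity} if there is a fibrewise non-degenerate quadratic form $W_\infty$, with orientable negative subbundle, such that $W-W_\infty$ and its vertical derivative are bounded.

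Write $M=\R^{2n}\times S^1$. Until Section \ref{sec:proof} all contactomorphisms are time-$1$ maps of compactly supported contact isotopies of $M$. Let $J(x_j,y_j)=(y_j,-x_j)$, so that $\alpha_0=d\theta-\frac12\langle Jz,dz\rangle$. Given $\phi$, with conformal factor $g$ and displacement $\tau$, we associate to $p=(z,\theta)\in M$ the vectors
\[
a=e^{g(p)/2}z,\qquad b=\pr\phi(p).
\]
By a \emph{generating function} for $\phi$ we mean a function $F(Z,\theta,\zeta)$ on $M\times\R^d$ with the following two properties. First, there is a non-degenerate quadratic form $Q(\zeta)$ such that $F-Q$ is bounded, has bounded first derivatives and vanishes for large $|Z|$. Second, zero is a regular value of $\partial_\zeta F$, and there is a diffeomorphism $M\to\{\partial_\zeta F=0\}$, preserving $\theta$, under which
\begin{equation}\label{eq:gf}
Z=\frac{a+b}2,\qquad\partial_ZF=J(b-a),\qquad\partial_\theta F=e^g-1,\qquad F=\tau+\frac12\langle Jb,a\rangle .
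\end{equation}
These relations say that $F$ generates the Legendrian graph of $\phi$; see \cite[Lemma 2.1]{MS}, where $i$ plays the role of $J$. Such an $F$ extends to $S^{2n}\times S^1\times\R^d$, with $S^{2n}=\R^{2n}\cup\{\infty\}$.

Write $\chi\leq\phi$ if $\phi\circ\chi^{-1}$ is generated by a non-negative Hamiltonian. The next statement is recalled in \cite[Section 2]{MS}. Its first two parts are \cite[Lemmas 2.10 and 2.11]{FSZ}, based on work of Chaperon and Chekanov, and the third is the uniqueness theorem of Viterbo and Th\'eret \cite{Vit,The}.

\begin{prop}\label{prop:gf}
\leavevmode
\begin{enumerate}
\item Every $\phi$ has a generating function.
\item If $\chi\leq\phi$, then $\chi$ and $\phi$ have generating functions $F^0\leq F$ with the same domain and quadratic form.
\item After adding non-degenerate quadratic forms in new variables, two generating functions for $\phi$ differ by a fibre preserving diffeomorphism over $S^{2n}\times S^1$.
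\end{enumerate}
\end{prop}

If $h$ is $C^2$-small and supported in a fixed compact subset of $M\times\R^d$, the Legendrian generated by $F+h$ is $C^1$-close to the graph of $\phi$ and coincides with it outside a compact set. It is thus the graph of a contactomorphism, which depends continuously on $h$ in the $C^\infty$-topology. In particular, small compactly supported functions on $M$ are generating functions.

\begin{lemma}\label{lem:bump}
If $\id\leq\phi$, there are generating functions $F^0\leq F$ with the same quadratic form such that $F$ generates $\phi$, and $F^0$ is carried by a fibre preserving diffeomorphism over $S^{2n}\times S^1$ to $\beta(Z,\theta)+Q'(\zeta)$. Here $Q'$ is a non-degenerate quadratic form, and $\beta\geq0$ is compactly supported and not identically zero if $\phi\neq\id$.
\end{lemma}

\begin{proof}
We may assume $\phi\neq\id$. Let $\phi^t$ be an isotopy ending at $\phi$ with Hamiltonian $H_t\geq0$, and choose $t_0\in(0,1)$ and $p$ with $H_{t_0}(\phi^{t_0}(p))>0$. Let $s(t)$ increase from $0$ to $1$ on a short interval around $t_0$. Let $\beta\geq0$ be a bump function supported near $p$, and let $\chi^s$ be generated by $s\beta$. The Hamiltonian of $\phi^t\circ(\chi^{s(t)})^{-1}$ differs from $H_t$ only on a compact set where $H_t>0$, and the difference tends to zero when $\beta$ is scaled down. So we can arrange $\chi^1\leq\phi$. Now apply Proposition \ref{prop:gf} (ii) and (iii), stabilizing $F^0$ and $F$ by the same form.
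\end{proof}

\section{Functions quadratic at infinity detecting periodic flat translated chains}\label{sec:W}

Fix a sequence $\bm\phi$ on $M$, a generating function for each of its $k$ entries, and an open ball $D=\{|z|<R\}$ such that all entries are supported in $\overline D\times S^1$. We use the function of \cite[Section 3]{MS}, with additional variables and with a compactification that respects cyclic shifts.

Let $K=km$. A \emph{word} of period $m$ is a cyclic list of odd length $L$, obtained from $\phi_0,\dots,\phi_{K-1}$ by inserting at least one \emph{blank}. We index it by $\Z_L$ and call the $K$ non-blank positions \emph{sites}. A site has \emph{type} $t\in\Z_k$ if it carries the $t$-th entry of $\bm\phi$. When $j$ denotes a site, $\phi_j,F_j,g_j,\tau_j$ refer to the entry that it carries. For $w\in(\R^{2n})^L$ put $Z_j=(w_j+w_{j+1})/2$. Since $L$ is odd, $w\mapsto Z$ is an isomorphism. Define
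\[
W(w,\theta,\zeta)=\sum_{j\text{ site}}F_j(Z_j,\theta_j,\zeta_j)+\Omega(w),\qquad
\Omega(w)=\frac12\sum_{j\in\Z_L}\langle Jw_j,w_{j+1}\rangle .
\]
In terms of the Fourier expansion $w_j=\bar w+\sum_{0<|s|<L/2}e^{2\pi Jsj/L}\hat w_s$, we have
\begin{equation}\label{eq:fourier}
\Omega(w)=\frac L2\sum_{s\neq0}\sin\Big(\frac{2\pi s}L\Big)|\hat w_s|^2,\qquad
\sum_{j\in\Z_L}|Z_j-\bar w|^2=L\sum_{s\neq0}\cos^2\Big(\frac{\pi s}L\Big)|\hat w_s|^2 .
\end{equation}
Thus $\Omega$ is independent of $\bar w$ and non-degenerate in the $\hat w_s$. Let $E$ be the trivial vector bundle over $B=S^{2n}\times\T^K$ with base coordinates $(\bar w,\theta)$ and fibre coordinates $(\hat w,\zeta)$. Near any point of $E$ with $\bar w=\infty$ all the $F_j$ equal their quadratic forms. So $W$ extends to a function quadratic at infinity on $E$, whose critical points with $\bar w=\infty$ have value zero. The maps $w_j$ and $Z_j$ extend to continuous maps $E\to S^{2n}$, homotopic to $\bar w$ by linear interpolation.

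Apart from the assertion on non-degeneracy, the next result is a variant of \cite[Proposition 3.1]{MS}. We include the computation, which will be used again.

\begin{prop}\label{prop:crit}
Taking the points $(w_j,\theta_j)$ at the sites gives a bijection from the critical points of $W$ with $\bar w\neq\infty$ to the chains of period $m$. Critical values correspond to actions, and non-degenerate critical points to non-degenerate chains.
\end{prop}

\begin{proof}
The set $\Sigma=\{\partial_\zeta W=0\}$ is cut out transversely. It is parametrized by one point $p_j=(z_j,\theta_j)\in M$ for each site, with associated vectors $a_j,b_j$, and by one vector $a_j=b_j=Z_j$ for each blank. As $\partial_{w_j}\Omega=J(Z_{j-1}-Z_j)$, the relations \eqref{eq:gf} give, on $\Sigma$,
\begin{equation}\label{eq:dW}
\partial_{\theta_j}W=e^{g_j(p_j)}-1,\qquad\partial_{w_j}W=J(b_{j-1}-a_j).
\end{equation}
When $g_j(p_j)=0$ we have $a_j=z_j$, and the same holds for the linearized relations. After eliminating the blanks, the vanishing of \eqref{eq:dW} and of its linearization is therefore equivalent to \eqref{eq:chain} and to its linearization. At a critical point $Z_j=(a_j+a_{j+1})/2$, so $w_j=a_j$. The terms $\frac12\langle Jb_j,a_j\rangle$ in \eqref{eq:gf} then cancel $\Omega(w)$, and $W=\sum_j\tau_j(p_j)$.
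\end{proof}

The following is a form of Viterbo's displacement argument.

\begin{lemma}[Displacement]\label{lem:disp}
There is $C\geq1$, depending only on $R$, such that for every word there is a function $W'$ quadratic at infinity on $E$ with $|W-W'|\leq C/2$ and with all critical values in $[-C/2,C/2]$.
\end{lemma}

\begin{proof}
Take a compactly supported $f:\R^{2n}\to\R$ with $|\nabla f|\geq2R$ on $D$, and $C\geq\max(1,2\max|f|)$. Choose a blank $*$ and put $W'=W+f(Z_*)$. Then \eqref{eq:dW} holds for $W'$ if we define $a_*,b_*$ by $a_*+b_*=2Z_*$ and $J(b_*-a_*)=\nabla f(Z_*)$. Consider a critical point with $\bar w\neq\infty$. If $b_*\in D$, then going around the word we find $a_*\in D$, because every $\phi_j$ preserves $D\times S^1$. Hence $Z_*\in D$ and $|\nabla f(Z_*)|<2R$, which is impossible. So $b_*\notin D$. Then all the $a_j$ and $b_j$ equal $b_*$, and the critical value is $f(b_*)$.
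\end{proof}

We also need to know that the exterior chains of small non-zero action are topologically simple, uniformly in the period.

\begin{lemma}[Exterior chains]\label{lem:ext}
There are $r\geq1$, types $t_1,\dots,t_r$ and angles $\sigma_1,\dots,\sigma_r\in S^1$, depending only on $\bm\phi$, such that every exterior chain of period $m$ whose action is not in $m\Z$ lies in one of the open sets
\[
O_s=\{\theta_j\neq\sigma_s\text{ for all sites }j\text{ of type }t_s\}\subset E,\qquad s=1,\dots,r.
\]
\end{lemma}

\begin{proof}
The set $X_t$ of exterior points of the $t$-th entry is closed, and the displacement takes finitely many values on it, all integers. Let $\Delta_t\subset\overline D$ be the compact set of those $z$ whose fibre contains two points of $X_t$ with different displacements. Such a fibre, being connected, is not contained in $X_t$. We can therefore cover $\bigcup_t\Delta_t$ by open sets $U_1,\dots,U_r$ such that $U_s\times\{\sigma_s\}$ misses $X_{t_s}$ for suitable $\sigma_s$ and $t_s$. All nodes of an exterior chain lie over one point $z$. If $z\notin\bigcup_t\Delta_t$, nodes of the same type have the same displacement, and the action is in $m\Z$. Otherwise $z$ is in some $U_s$, and the chain lies in $O_s$.
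\end{proof}

\section{Spectral selectors}\label{sec:sel}

Let $W$ be any function quadratic at infinity on a bundle $E\to B$. Put $E^a=\{W<a\}$, and write $E^{-\infty}$ for $E^a$ with $a$ very negative. With coefficients in any local system on $B$ there is a Thom isomorphism $\Thom$ from $H^*(B)$ to $H^*(E,E^{-\infty})$. For $0\neq\xi\in H^*(B)$ let
\[
c(\xi)=c(\xi,W)=\inf\{a\mid\Thom(\xi)\text{ restricts non-trivially to }(E^a,E^{-\infty})\}.
\]
We identify $H^*(B)$ with $H^*(E)$, and use the following standard properties; see \cite{Vit}.

\begin{prop}\label{prop:LS}
\leavevmode
\begin{enumerate}
\item $c(\xi,W)$ is a critical value of $W$. It is monotone and $1$-Lipschitz in $W$ for the uniform norm, among functions with the same quadratic form. It is invariant under fibre preserving homeomorphisms.
\item If $\xi'\neq0$ is a multiple $\xi\eta$ of $\xi$, or the image of $\xi$ under a homomorphism of coefficients, then $c(\xi')\geq c(\xi)$.
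\item If $\xi\eta\neq0$ and $\eta$ vanishes on a neighbourhood of the critical set of level $c(\xi)$, then $c(\xi\eta)>c(\xi)$.
\end{enumerate}
\end{prop}

The proofs are insensitive to the coefficients. For (iii), let $c=c(\xi)$ and let $U$ be the neighbourhood. For small $\varepsilon$ the gradient flow pushes $E^{c+\varepsilon}$ into $E^{c-\varepsilon}\cup U$. The class $\Thom(\xi)$ vanishes on the first of these two sets and $\eta$ on the second, so their product vanishes on the union.

We return to the function $W$ of a word, with coefficients in a field. Let $\mu$ be the generator of $H^{2n}(S^{2n})$, and let $e_j\in H^1(\T^K)$ be the class dual to $\{\theta_j=\mathrm{const}\}$.

\begin{lemma}[Upper bound]\label{lem:bound}
We have $|c(\xi)|\leq C$ for all $\xi\neq0$. For every $a>0$, the restriction map $H^*(E,E^{a+C})\to H^*(E,E^a)$ is zero.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:disp} and Proposition \ref{prop:LS} (i). The map in the second factors through $H^*(E,\{W'<a+C/2\})$, which vanishes because $W'$ has no critical value above $C/2$.
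\end{proof}

\begin{lemma}[Gap]\label{lem:gap}
Suppose that the $t$-th entry of $\bm\phi$ is not strict. There is $\delta>0$ such that
\[
c(\mu e_j\xi)\geq c(\xi)+4\delta
\]
for every word, every site $j$ of type $t$ and every $\xi$ with $\mu e_j\xi\neq0$. The inequality persists if compactly supported functions bounded by $\delta/2$ are added to the generating functions.
\end{lemma}

\begin{proof}
Let $F$ and $g$ be the generating function and the conformal factor of the $t$-th entry. Choose $p^*\in M$ and a compact neighbourhood $V$ of $p^*$ on which $g\neq0$. On the domain of $F$ consider the map
\[
P=\big(Z+\tfrac12J\partial_ZF,\ \theta\big)\in M .
\]
By \eqref{eq:gf}, at a point where $\partial_\zeta F=0$ and $\partial_\theta F=0$ we have $g\circ P=0$. So the gradient of $F$ in the variables $(\theta,\zeta)$ has no zero on the closed set $P^{-1}(V)$. On this set $Z$ is bounded. Moreover, for large $|\zeta|$ the norm of this gradient is comparable to $|\zeta|$. Hence the negative gradient flow in $(\theta,\zeta)$, with $Z$ frozen, lowers $F$ in time one by at least some constant $5\delta>0$ on $P^{-1}(V)$.

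Let this flow act on the variables $(\theta_j,\zeta_j)$ of $E$. It changes only the summand $F_j$ of $W$. Let $P_j:E\to S^{2n}\times S^1$ be the continuous map $P(Z_j,\theta_j,\zeta_j)$. Even after a perturbation as in the statement, for which we keep the same flow and the same $P_j$, the flow raises $W$ by at most $\delta$, and its time-$1$ map lowers $W$ by at least $4\delta$ on $P_j^{-1}(V)$.

Let $a<c(\xi)$. The open set $A=E^{a+4\delta}\cap P_j^{-1}(\operatorname{int}V)$ is pushed into $E^a$, so $\Thom(\xi)$ vanishes on $(A\cup E^{-\infty},E^{-\infty})$. Since $\partial_ZF$ is bounded, $P_j$ is homotopic to $(\bar w,\theta_j)$. Thus $\mu e_j$ vanishes on the complement of $P_j^{-1}(p^*)$. This complement and $A$ cover $E^{a+4\delta}$, so $\Thom(\mu e_j\xi)$ vanishes on $(E^{a+4\delta},E^{-\infty})$.
\end{proof}

\begin{lemma}\label{lem:fibres}
Suppose that there are finitely many interior chains of period $m$, and that $c(\mu\xi)=c(\xi)$ for some $0\neq\xi\in H^*(\T^K)$. Then every entry of $\bm\phi$ has an exterior point in every fibre of $\pr$. If moreover $\bm\phi$ is strict, it is trivial.
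\end{lemma}

\begin{proof}
Fix a site $j$. By Proposition \ref{prop:LS} (iii), $w_j$ maps the critical set of $W$ onto $S^{2n}$. So all but finitely many fibres contain an exterior chain. The first claim follows because exterior points form closed sets. A strict contactomorphism commutes with the Reeb flow, so its exterior points form a union of fibres. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:actions} (i)]
We first show that $\bm\phi$ is not strict. If it were, the nodes of any chain could be moved freely along their fibres, so the finiteness of $N(\bm\phi,m)$ would exclude interior chains. The displacements would be constant on fibres, so all chains of period $m$ would have action in $m\Z$. For $m>C$, Lemma \ref{lem:bound} would give $c(1)=c(\mu)=0$, contradicting Lemma \ref{lem:fibres}.

Now take a word of period $m>C$. Number its sites consecutively from $1$ to $K$, and put $\eta_s=e_1\cdots e_s$ for $0\leq s\leq K$. The numbers $c(\eta_s)$ are non-decreasing. Let $s_0$ be such that $c(\eta_s)<0$ exactly for $s<s_0$. Any $k$ consecutive sites include every type, so Lemma \ref{lem:gap} gives $c(\mu\eta_s)>c(\eta_{s_0})\geq0$ for $s_0+k\leq s\leq K$. The two lists
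\[
c(\eta_0)\leq\dots\leq c(\eta_{s_0-1})<0,\qquad0<c(\mu\eta_{s_0+k})\leq\dots\leq c(\mu\eta_K),
\]
either of which may be empty, have together at least $K+1-k$ terms. All of them lie in $[-C,C]$.

At a non-integer level the critical set consists of interior chains, hence is finite. Each $e_j$ vanishes near it, so by Proposition \ref{prop:LS} (iii) a non-integer occurs at most once in the lists. At a non-zero integer level in $[-C,C]$, the critical set is the disjoint union of a finite set and of a compact set of exterior chains. By Lemma \ref{lem:ext} the latter is contained in $O_1\cup\dots\cup O_r$. Among $rk$ consecutive sites we can choose distinct sites $j_1,\dots,j_r$ of types $t_1,\dots,t_r$. As $e_{j_s}$ vanishes on $O_s$, the product $e_{j_1}\cdots e_{j_r}$ vanishes near the critical set. So an integer occurs at most $rk$ times.

It follows that $\nu(m)\geq K+1-k-2Crk$ for $m>C$. The claim holds for all $m$ with $m_0=1+2Cr$.
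\end{proof}

\section{Equivariant spectral selectors}\label{sec:eq}

In this section $\bm\phi$ is non-trivial and non-negative, $N(\bm\phi,m)$ is finite for all $m$, and the generating functions are those of Lemma \ref{lem:bump}. Let $q$ be an odd prime and $l\geq2$. A \emph{block} consists of $l$ copies of $\bm\phi$, numbered from $0$ to $l-1$, followed by one or two blanks so that its length is odd. We use the word of period $lq$ made of $q$ blocks. Its length satisfies $3q\leq L\leq2klq$. The group $G=\Z_q$ acts on $E$ by shifting the blocks, and preserves $W$ and $\bar w$.

For an integer $1\leq v<q$, let $G$ act on the sphere $S=S^{2nv+1}\subset\mathbb C^{nv+1}$ by roots of unity. Put $\widehat X=(S\times X)/G$ for a $G$-space $X$. Then $W$ induces a function $\widehat W$ quadratic at infinity on $\widehat E\to\widehat B$. All orientations are preserved by $G$, since $q$ is odd. Unless otherwise stated, coefficients are in $\F_q$. Let $u\in H^2(S/G)$ be the Euler class of the standard character, so that $u^{nv}\neq0$.

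The space $(S^\infty\times\T^q)/G$ is aspherical, with fundamental group $\Gamma=\Z^q\rtimes G$. Let $\vartheta\in H^q(\Gamma)$ be the equivariant Poincar\'e dual of a point of the diagonal of $\T^q$. It does not depend on this point, and vanishes on its complement. Each $G$-orbit $o$ of sites defines a map from $\widehat B$ to this aspherical space, and we denote pullbacks by a subscript $o$. For $0\leq i<l$, the $i$-th copies of $\bm\phi$ in the blocks form $k$ orbits, one of each type. Let $\Theta_i$ be the product of the corresponding classes $\vartheta_o$, and set
\[
\xi_i=\mu\,u^{nv}\,\Theta_0\cdots\Theta_{i-1},\qquad c_i=c(\xi_i,\widehat W)\qquad(0\leq i\leq l).
\]
Integration along the fibres of $\widehat B\to S/G$ sends $\xi_l$ to $\pm u^{nv}$, so all the $\xi_i$ are non-zero. Put $h=\lfloor l/2\rfloor$ and $C'=4nC$.

\begin{lemma}[Action windows]\label{lem:window}
There is $\kappa>0$, independent of $l$, $q$ and $v$, such that
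\[
\kappa v\leq c_h\leq c_{h+1}\leq\dots\leq c_l\leq C'v .
\]
\end{lemma}

\begin{proof}
Let $a>0$, and consider the Leray--Serre spectral sequence of the bundle of pairs $(\widehat E,\widehat E^a)\to S/G$. By Lemma \ref{lem:bound}, the restriction from level $a+C$ to level $a$ is zero on the second page. It therefore raises the filtration degree by one. As $\dim S=2nv+1$, the map
\[
H^*(\widehat E,\widehat E^{a+(2nv+2)C})\to H^*(\widehat E,\widehat E^a)
\]
is zero. So a non-zero class of $H^*(\widehat E,\widehat E^{-\infty})$ cannot vanish on $\widehat E^{a+(2nv+2)C}$. Letting $a\to0$ gives $c_l\leq(2nv+2)C\leq C'v$.

For the lower bound, replace each $F_j$ first by $F_j^0$ and then by $\beta_j+Q_j'$, as in Lemma \ref{lem:bump}. The first step lowers $W$. The second changes it by an equivariant fibre preserving homeomorphism of $E$, which applies the diffeomorphisms of that lemma to the variables $(Z_j,\theta_j,\zeta_j)$. Hence $c_h\geq c(\xi_h,\widehat{W^1})$, where
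\[
W^1=\Omega(w)+\sum_{j\text{ site}}\big(\beta_j(Z_j,\theta_j)+Q_j'(\zeta_j)\big).
\]
Choose a type $t$ whose function $\beta$ is not zero, and $z^*,\theta^*$ and $\rho>0$ such that $\beta(Z,\theta^*)\geq\rho$ for $|Z-z^*|\leq\rho$. Let $Y\subset E$ be the $G$-invariant submanifold defined by the following conditions:
\begin{itemize}
\item $\bar w=z^*$, and $\theta_j=\theta^*$ at all sites of the first $h$ copies of $\bm\phi$ in each block;
\item $\hat w_s=0$ for $s<0$, and each $\zeta_j$ lies in the positive eigenspace of $Q_j'$;
\item $\hat w_s=0$ for $1\leq s\leq v$.
\end{itemize}
The first condition is dual to $\mu\Theta_0\cdots\Theta_{h-1}$, and the second to the Thom class of the negative subbundle. The mode $\hat w_s$ spans $n$ copies of the $s$-th power of the standard character. So the third condition contributes the Euler class $\pm(v!)^nu^{nv}$. Since $v<q$, the class dual to $\widehat Y$ is a non-zero scalar multiple of $\Thom(\xi_h)$. It vanishes on the complement of $\widehat Y$, and therefore $c_h\geq\inf_YW^1$.

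On $Y$, the formulas \eqref{eq:fourier} give
\[
\Omega(w)\geq\tan\Big(\frac{\pi v}L\Big)\sum_j|Z_j-z^*|^2\geq\frac{\pi v}L\sum_j|Z_j-z^*|^2 .
\]
At each of the $hq$ sites of type $t$ where $\theta_j$ is prescribed, we have
\[
\beta_j(Z_j,\theta^*)+\frac{\pi v}L|Z_j-z^*|^2\geq\min(\rho,\pi\rho^2)\,\frac vL .
\]
All other terms are non-negative. Since $hq/L\geq1/(6k)$, we can take $\kappa=\min(\rho,\pi\rho^2)/(6k)$.
\end{proof}

Let $I_v=[\kappa v,C'v]$, and let $\nu(m;I)$ be the number of non-integer actions of chains of period $m$ that lie in an interval $I$. To find many of them in $I_v$ we use the Berstein--Schwarz class $\mathfrak b\in H^1(\Gamma;\mathcal I)$, where $\mathcal I$ is the augmentation ideal of $\Z\Gamma$. By its universality property \cite{DR}, every class in $H^d(\Gamma;A)$, for any $\Gamma$-module $A$, is the image of $\mathfrak b^d$ under a $\Gamma$-homomorphism $\mathcal I^{\otimes d}\to A$.

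\begin{lemma}\label{lem:weight}
If $2rC'v\leq q$, then
\[
\nu(lq;I_v)+q\,\nu(l;q^{-1}I_v)\geq\frac{lq}{4r+4}.
\]
\end{lemma}

\begin{proof}
Note that $I_v\subset(0,q)$. At a level in $I_v$, the critical set of $W$ is the disjoint union of a finite invariant set of interior chains and of a compact invariant set of exterior chains. The latter is empty unless the level is an integer, and by Lemma \ref{lem:ext} it is covered by the invariant sets $O_1,\dots,O_r$.

If $o$ has type $t_s$, then $\vartheta_o$ vanishes on $\widehat O_s$. Choosing the diagonal point suitably, we see that every $\vartheta_o$ also vanishes near the finite part. Thus a product of $r$ of the classes $\Theta_i$ vanishes near the critical set of $\widehat W$ at this level. By Proposition \ref{prop:LS} (iii), at most $r$ of the numbers $c_h,\dots,c_l$ coincide. Consequently, any real number lies in at most $r+1$ of the intervals $[c_i,c_{i+1}]$ with $h\leq i<l$.

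Call a level \emph{free} if it contains no $G$-fixed critical point. Fixed critical points are $q$-th iterates of chains of period $l$, and $q^{-1}I_v\subset(0,1)$. So at most $\nu(l;q^{-1}I_v)$ levels in $I_v$ are not free. If this number is at least $l/(4r+4)$, we are done. Otherwise, since $l-h\geq l/2$, at least $l/4$ of the intervals $[c_i,c_{i+1}]$ contain only free levels. We claim that for each of them $[c_i,c_{i+1})$ contains at least $q/2$ non-integer critical values. This gives $\nu(lq;I_v)\geq lq/8$, which suffices.

Let $\mathfrak B$ be the product of the classes $\mathfrak b_o$ over the $k$ orbits that define $\Theta_i$. By universality $\vartheta$ is the image of $\mathfrak b^q$ under a homomorphism of coefficients. Hence $\xi_{i+1}$ is such an image of $\xi_i\mathfrak B^q$. The classes $\xi_i\mathfrak B^s$ with $0\leq s\leq q$ are thus non-zero, and their selectors $d_s$ satisfy
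\[
c_i=d_0\leq d_1\leq\dots\leq d_q\leq c_{i+1}.
\]

Consider a free level $A\in I_v$. On its exterior chains, the integer vector $(\tau_j(p_j))_j$ is a locally constant equivariant function. Its values are not fixed by $G$, because their entries add up to $A\notin q\Z$. So the whole critical set of level $A$ is the disjoint union of the $q$ translates of a compact set. The corresponding critical set of $\widehat W$ then has a neighbourhood of the form $S\times O$, with $O\subset E$ an arbitrarily small neighbourhood of that compact set.

If $o$ has type $t_s$, the angles $\theta_j$ with $j\in o$ lift to $\R$ on $O_s$. The map from $S\times(O\cap O_s)$ to the aspherical space then lifts to its contractible universal cover, so $\mathfrak b_o$ vanishes on $S\times(O\cap O_s)$. For the same reason every $\mathfrak b_o$ vanishes near the finite part. Therefore $\mathfrak B^r$ vanishes near the critical set of level $A$, and $\mathfrak B$ itself does if $A\notin\Z$.

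By Proposition \ref{prop:LS} (iii), an integer occurs at most $r$ times among $d_0,\dots,d_{q-1}$, and $d_s<d_{s+1}$ whenever $d_s\notin\Z$. As $I_v$ contains at most $C'v$ integers, we obtain at least $q-rC'v\geq q/2$ distinct non-integer critical values in $[c_i,c_{i+1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:actions} (ii)]
Fix an integer $\lambda>\max(1,C'/\kappa)$. The intervals $I_v$ with $v=1,\lambda,\lambda^2,\dots$ are pairwise disjoint. For large $q$, at least $\log q/(2\log\lambda)$ of these values of $v$ satisfy $2rC'v\leq q$. It remains to add the corresponding inequalities of Lemma \ref{lem:weight}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:exp}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (iii), which implies (i) and (ii) for $\R^{2n+1}$. As in \cite[Section 5]{MS}, we conjugate by a dilation $(z,\theta)\mapsto(sz,s^2\theta)$, which respects chains, so that all the isotopies are supported in $\{|\theta|<\frac12\}$. We can then view $\bm\phi$ as a sequence on $M$. It is not strict, since its supports contain no fibre. Lemma \ref{lem:gap}, applied to a word of period $1$, gives two different critical values, hence a chain of period $1$ with non-zero action. Lifting its nodes to $\{-\frac12\leq\theta<\frac12\}$ gives a chain $(p_0,\dots,p_{k-1})$ in $\R^{2n+1}$. It is interior, because some $\phi_j$ moves $p_j$. For every $\theta>1$, appending $k$ copies of the point $(\pr p_0,\theta)$ yields an interior chain of period $2$, and these chains are geometrically distinct.

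Now let $\bm\phi$ be a sequence on $M$. We may assume that $N(x):=N(\bm\phi,\lfloor x\rfloor)$ is finite for all $x$. Let $n_d$ be the number of geometrically distinct interior chains of minimal period $d$. Chains with non-integer action are interior, and chains of equal period with different actions are geometrically distinct. Hence
\begin{equation}\label{eq:count}
\nu(m)\leq\sum_{d\mid m}n_d,\qquad\text{and so}\qquad\mathcal S(x):=\sum_{m\leq x}\nu(m)\leq\sum_{1\leq i\leq x}N(x/i).
\end{equation}

To prove (i), suppose that $\limsup N(m)/m^2<\gamma$. Then \eqref{eq:count} gives $\mathcal S(x)\leq\gamma\pi^2x^2/6+O(x)$, whereas Proposition \ref{prop:actions} (i) gives $\mathcal S(x)\geq kx^2/2-O(x)$. Thus $\gamma\geq3k/\pi^2$. For a prime $q$ we also get $n_q\geq k(q-m_0)-n_1$. By the prime number theorem the sum of the primes up to $m$ is asymptotic to $m^2/(2\log m)$, and the second inequality follows.

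To prove (ii), first apply Proposition \ref{prop:actions} (ii) with $l=2$. By \eqref{eq:count}, $n_q+n_{2q}\geq\epsilon q\log q$ for all large primes $q$. Summing over the primes $q\leq m/2$ gives $\liminf N(m)/m^2\geq\epsilon/8$.

Next suppose that $\limsup N(m)/(m^2\log m)<\gamma$. By \eqref{eq:count}, $\mathcal S(x)\leq2\gamma x^2\log x$ for large $x$. Add the inequalities of Proposition \ref{prop:actions} (ii) over the primes $q\in(x^{1/2},x^{2/3}]$ and the integers $2\leq l\leq x/q$. The products $lq$ are pairwise distinct, because $q>x^{1/2}$. Let $\sigma$ be the sum of $1/q$ over these primes. For large $x$ we obtain
\[
\frac\epsilon6\,\sigma\,x^2\log x\leq\mathcal S(x)+\sum_qq\,\mathcal S(x/q)\leq2\gamma(1+\sigma)\,x^2\log x .
\]
By Mertens' theorem $\sigma\to\log(4/3)$. So $\gamma$ is bounded below by a positive constant depending only on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
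Both parts use the following count, for a word of period $m$ and with rational coefficients. Let $\pm a$ be regular values of $W$, with $a>0$, and suppose that the critical points with $|W|>a$ are non-degenerate. Put $\Lambda=H^*(\T^K)$, and let $I$ be the kernel of the map $\Lambda\to H^*(E^{-a},E^{-\infty})$ induced by $\Thom$. Let $\eta\in H^*(B)$ be such that $c(\eta\xi)>a$ whenever $\xi\in I$ and $\eta\xi\neq0$. Then $\Thom(\eta I)$ is in the image of $H^*(E,E^a)$. By the Morse inequalities, the number of critical points with $|W|>a$ is at least
\begin{equation}\label{eq:morse}
\dim H^*(E^{-a},E^{-\infty})+\dim H^*(E,E^a)\geq\dim\Lambda/I+\dim\eta I\geq\dim\eta\Lambda .
\end{equation}

\emph{The lower bound in} (i). We may assume that there are finitely many interior chains of period $m$. The chains of period $m$ with non-zero action are non-degenerate, hence interior. We claim that $c(\mu\xi)>c(\xi)$ for all non-zero $\xi\in\Lambda$. Otherwise, by Lemma \ref{lem:fibres}, $\bm\phi$ is not strict and each of its entries has an exterior point in every fibre. By Lemma \ref{lem:gap} there is a chain $\bm p$ of period $1$ with non-zero action. Its $m$-th iterate is interior, hence so is $\bm p$. Appending to $\bm p$ exterior nodes over $\pr p_0$ for $m-1$ periods gives a degenerate interior chain of period $m$. This contradiction proves the claim.

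Choose $a$ so small that zero is the only critical value in $[-a,a]$. For $0\neq\xi\in I$ we have $c(\xi)\geq0$, and so $c(\mu\xi)>a$. Now \eqref{eq:morse} with $\eta=\mu$ gives $2^{km}$ interior chains of period $m$. At most $m$ of them are geometrically the same.

\emph{Sharpness.} Let $\beta$ be a smooth function with $\beta'<0$ on $[0,1)$ and $\beta=0$ on $[1,\infty)$. For small $\varepsilon>0$, let all $k$ entries be generated by
\[
F(Z,\theta)=\varepsilon\beta(|Z|^2)(2+\cos2\pi\theta).
\]
Their support is $\{|z|\leq1\}$, and exterior chains have action zero. By \eqref{eq:gf}, over $\{|z|<1\}$ the conformal factor vanishes exactly for $\theta\in\{0,\frac12\}$. At such points $a=z$ and $b-a=\lambda J(a+b)$, where $\lambda=-\varepsilon(2\pm1)\beta'(|Z|^2)>0$. So $b$ is obtained from $z$ by a rotation through the angle $2\arctan\lambda$. If $\varepsilon$ is small, the sum of $km$ such angles lies in $(0,2\pi)$. The interior chains of period $m$ are then the $2^{km}$ tuples with $z_j=0$ and $\theta_j\in\{0,\frac12\}$. At their nodes $dg$ is a non-zero multiple of $d\theta$, and the total rotation fixes no non-zero vector. Hence they are non-degenerate.

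\emph{Proof of} (ii). Take $\delta$ from Lemma \ref{lem:gap}. Choose $R'$ such that $\partial_\zeta F_t\neq0$ for $|\zeta|\geq R'$, for each of the $k$ generating functions $F_t$. Let $\mathcal P$ be a small open $C^2$-neighbourhood of zero in the Fr\'echet space of tuples $(h_t)_{t\in\Z_k}$ of smooth functions supported in $\{|Z|\leq R,\ |\zeta|\leq R'\}$. For $h\in\mathcal P$, the functions $F_t+h_t$ generate a sequence $\bm\phi_h$ supported in $\overline D\times S^1$, which satisfies the inequality of Lemma \ref{lem:gap}. Let $\mathcal P_m$ be the open set of those $h$ for which $\bm\phi_h$ has at least $2^{km-1}$ non-degenerate chains of period $m$ with $|\mathcal A|>\delta$. By Baire's theorem it is enough to show that each $\mathcal P_m$ is dense.

Let $h\notin\mathcal P_m$, and let $W$ be the function of a word of period $m$ for $\bm\phi_h$. Choose $a\in(\delta,2\delta)$ with $\pm a$ regular. For a site $j$ as in Lemma \ref{lem:gap}, the class $\eta=\mu e_j$ satisfies the hypothesis of \eqref{eq:morse}, because $-a+4\delta>a$. Since $\dim\eta\Lambda=2^{km-1}$, there must be a degenerate critical point $x$ with $|W(x)|>\delta$. The corresponding chain lies over $D$, so the points $(Z_j,\theta_j,\zeta_j)$ of $x$ lie in $\{|Z|<R,\ |\zeta|<R'\}$.

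Choose $h'_t$, supported in this set, with a non-degenerate local minimum of value zero at each of these points of type $t$. Replacing $h$ by $h+sh'$ keeps $x$ critical, with the same value, and adds $s\mathcal H$ to its Hessian, where $\mathcal H$ is positive semi-definite. A vector on which $\mathcal H$ vanishes has zero components $(Z_j,\theta_j,\zeta_j)$ at all sites. If it is also in the kernel of the Hessian of $W$, the linearization of \eqref{eq:dW} shows that it vanishes at the blanks too. So $\mathcal H$ is positive definite on this kernel, and $x$ is non-degenerate for all small $s>0$.

The non-degenerate chains with $|\mathcal A|>\delta$ that were already present persist. We have thus increased their number by an arbitrarily small perturbation. After at most $2^{km-1}$ such steps we reach $\mathcal P_m$.
\end{proof}

\begin{thebibliography}{FSZ}

\bibitem[BG]{BG} M. Bertelson and M. Gromov, \emph{Dynamical Morse entropy}, in: Modern dynamical systems and applications, Cambridge Univ. Press, 2004, 27--44.

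\bibitem[DR]{DR} A. Dranishnikov and Yu. Rudyak, \emph{On the Berstein--Svarc theorem in dimension 2}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 407--413.

\bibitem[EH]{EH} I. Ekeland and H. Hofer, \emph{Symplectic topology and Hamiltonian dynamics II}, Math. Z. \textbf{203} (1990), 553--567.

\bibitem[FH]{FH} E. Fadell and S. Husseini, \emph{Category weight and Steenrod operations}, Bol. Soc. Mat. Mexicana \textbf{37} (1992), 151--161.

\bibitem[FSZ]{FSZ} M. Fraser, S. Sandon and B. Zhang, \emph{Contact non-squeezing at large scale via generating functions}, arXiv:2310.11993.

\bibitem[GZ]{GZ} F. Gironella and S. Zhang, \emph{On leafwise intersections of regular coisotropic submanifolds}, arXiv:2612.33412.

\bibitem[MS]{MS} M. Mazzucchelli and S. Sandon, \emph{On flat translated chains of contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$}, arXiv:2607.11757.

\bibitem[Rud]{Rud} Yu. Rudyak, \emph{On category weight and its applications}, Topology \textbf{38} (1999), 37--55.

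\bibitem[San]{San} S. Sandon, \emph{On iterated translated points for contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$}, Internat. J. Math. \textbf{23} (2012), 1250042.

\bibitem[She]{She} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. \textbf{195} (2022), 775--839.

\bibitem[Th\'e]{The} D. Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. \textbf{96} (1999), 249--266.

\bibitem[Ush]{Ush} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. \textbf{184} (2011), 1--57.

\bibitem[Vit]{Vit} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\end{thebibliography}

\end{document}
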